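# Hyperbolic monopoles of every charge and mass from one determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that hyperbolic 3-space carries a smooth SU(2) monopole of every charge $k$ and every real mass $m>0$. The fields are obtained by solving a $k\times k$ linear system whose determinant $D$ satisfies $|\Phi|^2=m(m+2k)-\Delta\log D$. Since $|\Phi|^2\ge0$, the minimum principle prevents $D$ from acquiring a zero as $m$ increases from $0$. The same identity gives the mass and the charge.

## 1. Introduction

Give $\mathfrak{su}(2)$ the inner product $\langle X,Y\rangle=-2\operatorname{tr}XY$. A *monopole* on hyperbolic space $\mathbb H^3$, of curvature $-1$, is a smooth $\mathfrak{su}(2)$-valued connection $A$ and Higgs field $\Phi$ satisfying the Bogomolny equation
$$d_A\Phi=*F_A .$$
With $r$ the distance from a base point, its *mass* and *charge* are
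$$m=\lim_{r\to\infty}|\Phi|,\qquad k=\frac1{4\pi m}\int_{\mathbb H^3}\langle F_A\wedge d_A\Phi\rangle .$$
In this normalization, as in [SS], the basic monopole of charge one has $|\Phi|=(m+1)\coth((m+1)r)-\coth r$. We reprove the main theorem of L. M. Sibner and R. J. Sibner [SS].

**Theorem.** *There is a monopole on $\mathbb H^3$ with any prescribed charge $k\in\mathbb Z$ and any prescribed mass $m>0$.*

For $k=0$, take $A=0$ and $\Phi$ constant. The displayed equation forces $k\ge0$, so negative charge refers, as usual, to the equation with the opposite sign. It is obtained from positive charge by $\Phi\mapsto-\Phi$. From now on $k\ge1$.

### Previous results

Atiyah [A] obtained the monopoles of integral mass from circle-invariant instantons. Explicit solutions, including the charge one monopole of every mass, go back to Chakrabarti [C] and Nash [Na]. I know of two approaches to the full theorem.

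* Sibner and Sibner [SS] glue widely separated charge one monopoles by Taubes' method. Their argument uses weighted Sobolev spaces, Mazzeo's unique continuation theorem at infinity, a computation of essential spectra, and a nonlinear continuity method.
* Jarvis and Norbury identify framed monopoles of any mass with rational maps; see [JN] and [No, §§3–4]. This is a stronger result. Its existence half rests on long-time existence and convergence for a nonlinear heat flow on a noncompact space.

Murray and Singer [MS] developed twistor theory for non-integral mass. Murray, Norbury and Singer [MNS, §7] found the spectral curves of the axially symmetric monopoles, and asked for explicit fields at fractional mass. A candidate spectral curve does not by itself prove existence, because the reconstructed fields might be singular; see the discussion of sufficiency in [NR, §2].

### The formula

Write points of Minkowski space as $a=t+x_3$, $c=t-x_3$, $b=x_1+ix_2$, and put $\rho^2=ac-|b|^2$. We work on the cone $\mathcal C=\{t>0,\ \rho^2>0\}$. Then $\mathbb H^3=\{\rho=1\}$, oriented by $(x_1,x_2,x_3)$, and $t=\cosh r$ on $\mathbb H^3$. Its Laplacian is $\Delta=\operatorname{div}\operatorname{grad}$.

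For $m\ge0$ set $p=m+k$, $\varepsilon=(-1)^k$, and $\omega_j=e^{i\pi(k+1-2j)/p}$ for $1\le j\le k$. Using principal powers, define
$$P(\alpha,\beta)=\prod_{j=1}^k(\alpha-\omega_j\beta),\qquad \Gamma(\alpha,\beta)=\frac{\alpha^p+\varepsilon\beta^p}{P(\alpha,\beta)}.$$
We evaluate these functions at
$$\alpha=a+b\zeta,\qquad \beta=c+\bar b/\zeta .$$
Let $\oint f$ denote $\frac1{2\pi i}\int f\,d\zeta$ over the circle $|\zeta|^2=a/c$. Define the Toeplitz matrices and determinant
$$T[f]=\Big(\oint f\,\zeta^{j-i-1}\Big)_{0\le i,j<k},\qquad T=T[\Gamma],\qquad D=\det T .$$

**Theorem A.** *Let $k\ge1$ and $m>0$. Then $D>0$ on $\mathbb H^3$, and there is a monopole on $\mathbb H^3$ with*
$$|\Phi|^2=m(m+2k)-\Delta\log D. \tag{1}$$
*It satisfies $|\Phi|=m+O(e^{-2r})$ and $\int\langle F_A\wedge d_A\Phi\rangle=4\pi km$.*

### What is new and what is borrowed

The construction is a hyperbolic form of the Atiyah–Ward ansatz [AW, CFYG], which Ward [W] and Prasad [P] used for axially symmetric Euclidean monopoles. Identity (1) is the analogue of the Euclidean formula $|\Phi|^2=1-\Delta\log D$ from that work. The curve $P=0$ is the spectral curve of [MNS]. The matrix $Y$ below is the Fokas–Its–Kitaev matrix of orthogonal polynomials [FIK].

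The classical difficulty with this ansatz is to prove $D\ne0$. In the Euclidean case, Hitchin [H] settled nonsingularity through Nahm's equations. The main new point here is that (1) itself proves $D\neq0$, in a few lines (§4). To my knowledge this argument is new, as is Theorem A for general $k$ and real $m$.

The resulting proof uses only residues, Liouville's theorem, the minimum principle and the divergence theorem. It needs no function spaces, no spectral theory and no existence theorem for differential equations. None of the cited results is used. It produces one monopole for each $(k,m)$, which is what the theorem asserts; it does not describe the moduli space.

## 2. The determinant near infinity

The $\omega_j$ are distinct, are permuted by conjugation, and satisfy $|\arg\omega_j|<\pi$ and $\omega_j^p=-\varepsilon$. Consider
$$W=\{(\alpha,\beta)\ne(0,0):\operatorname{Re}\alpha\ge0,\ \operatorname{Re}\beta\ge0\}.$$
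At a zero of $P$ in $W$ we have $\arg\alpha-\arg\beta=\arg\omega_j$ for some $j$, so $\alpha^p+\varepsilon\beta^p=0$. The zeros of $P$ are simple, so they are removable singularities of $\Gamma$.

Thus $\Gamma$ is continuous on $W$, jointly in $m$. It is holomorphic where $\alpha\beta\neq0$, and homogeneous of degree $m$. If $m>0$, then $p>1$, so the partial derivatives $\Gamma_\alpha,\Gamma_\beta$ are also continuous on $W$. Moreover
$$\Gamma(\beta,\alpha)=\Gamma(\alpha,\beta),\qquad \Gamma(\bar\alpha,\bar\beta)=\overline{\Gamma(\alpha,\beta)},\qquad \Gamma\equiv1\ \text{ if }m=0 .$$

At a point of $\mathcal C$ we have
$$\operatorname{Re}\alpha>0\ \text{ on }U_+=\{|\zeta|<a/|b|\},\qquad \operatorname{Re}\beta>0\ \text{ on }U_-=\{|\zeta|>|b|/c\}\cup\{\infty\}.$$
Our circle lies in the annulus $U_+\cap U_-$, where $\Gamma$ is holomorphic in $\zeta$. We may therefore hold the circle fixed when differentiating on $\mathcal C$. In particular $D$ is smooth on $\mathcal C$ and homogeneous of degree $km$.

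Let $E=\rho\partial_\rho=a\partial_a+b\partial_b+\bar b\partial_{\bar b}+c\partial_c$, and let $\Box=\partial_a\partial_c-\partial_b\partial_{\bar b}$. In polar coordinates $4\Box=\partial_\rho^2+3\rho^{-1}\partial_\rho-\rho^{-2}\Delta$. Hence, at points of $\mathbb H^3$ where $D>0$,
$$4\Box\log D=2km-\Delta\log D. \tag{2}$$

**Lemma 1.**

(i) *$D$ is real and jointly continuous on $\mathcal C\times\{m\ge0\}$, and $D\equiv1$ when $m=0$.*

(ii) *For each $M$ there are $\delta,r_0>0$ such that $D\ge\delta t^{km}$ on $\mathbb H^3$ whenever $r\ge r_0$ and $0\le m\le M$.*

(iii) *For fixed $m>0$, we have $\Box\log D=O(e^{-2r})$ and $\partial_r\log D=km+O(e^{-2r})$ on $\mathbb H^3$.*

*Proof.* Substitute $\zeta=\kappa z$, where $|\kappa|^2=a/c$ and $b\kappa\ge0$. This conjugates every $T[f]$ by the same diagonal matrix. The contour becomes $|z|=1$, and
$$\alpha=a(1+sz),\qquad\beta=c(1+s/z),\qquad s=|b|/\sqrt{ac}.$$
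The entries of $T$ are now real, and $D$ is a function of $(a,c,s,m)$ symmetric in $a$ and $c$. By bounded convergence this function is continuous on
$$\{a,c\ge0,\ a+c>0,\ 0\le s\le1,\ m\ge0\}.$$
Since $T=I$ when $m=0$, this proves (i).

For (ii), we claim that
$$D=\prod_j|a+\omega_jc|^m>0\qquad\text{when }ac(1-s^2)=0. \tag{3}$$
If $c=0$ or $a=0$, then $\Gamma$ is $\alpha^m$ or $\beta^m$, so $T$ is triangular and (3) holds. If $s=1$, symmetry and continuity allow us to assume $a>c>0$. Put $z_l=\omega_lc/a$ and $Q(z)=\prod_l(z-z_l)$. Since $\alpha/\beta=az/c$,
$$\Gamma=\frac{z^k\alpha^m}{Q(z)}+\varepsilon\Big(\frac ca\Big)^k\frac{\beta^m}{Q(z)} .$$
Both terms are continuous on the unit circle. The second is holomorphic outside it and is $O(z^{-k})$, so it contributes nothing to $T$. The residues of the first give
$$T_{ij}=\sum_{l=1}^k\frac{z_l^{\,k-1-i}}{Q'(z_l)}\,(a+\omega_lc)^m\,z_l^{\,j}.$$
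This is a product of three square matrices, the middle one diagonal. Without the middle factor the product is $T[z^k/Q]$, which is unitriangular. So $D=\prod_l(a+\omega_lc)^m$, and pairing conjugate factors proves (3).

On $\mathbb H^3$ we have $ac(1-s^2)/(a+c)^2=1/(4t^2)\to0$ as $r\to\infty$. Now (ii) follows from (3), homogeneity, and compactness of the parameter set with $a+c=1$ and $m\le M$.

For (iii), note that $\Box\Gamma=0$. Jacobi's formula for the derivative of a determinant gives
$$\partial_t\log D=\operatorname{tr}\big(T^{-1}T[\Gamma_\alpha+\Gamma_\beta]\big),$$
$$\Box\log D=\operatorname{tr}\big(T^{-1}T[\zeta\Gamma_\alpha]\,T^{-1}T[\Gamma_\beta/\zeta]-T^{-1}T[\Gamma_\alpha]\,T^{-1}T[\Gamma_\beta]\big).$$
Both traces are unchanged by the substitution, so we estimate in the variable $z$. There $T=O(t^m)$, and hence $T^{-1}=O(t^{-m})$ by (ii). By homogeneity,
$$|\Gamma_\alpha|+|\Gamma_\beta|\le Ct^{m-1}|1+sz|^{m-1}\qquad(|z|=1).$$
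Since $|\operatorname{Im}z|\le|1+sz|\le2$ and $m>0$, the integral of the last factor is bounded uniformly in $s$. So the matrices involving $\Gamma_\alpha,\Gamma_\beta$ are $O(t^{m-1})$. It follows that $\partial_t\log D=O(t^{-1})$ and $\Box\log D=O(t^{-2})$.

Finally, $\partial_t=\cosh r\,E-\sinh r\,\partial_r$ on $\mathbb H^3$, and $E\log D=km$. This gives the estimate for $\partial_r\log D$. ∎

## 3. From the determinant to a monopole

**Proposition 2.** *Fix $m\ge0$ and suppose that $D>0$ on $\mathbb H^3$. Then there is a monopole on $\mathbb H^3$ satisfying* (1).

By homogeneity, $D>0$ on all of $\mathcal C$. Put
$$S=\begin{pmatrix}m/2&0\\0&-m/2\end{pmatrix},\qquad N=\begin{pmatrix}0&1\\0&0\end{pmatrix}.$$

### Step 1. A linear system

Let $\ell(f)=\oint\zeta^{-k}\Gamma f$. The matrix $B=(\ell(\zeta^{i+j}))_{0\le i,j<k}$ is $T$ with its rows reversed, so it is invertible. Hence there are unique polynomials $u$, monic of degree $k$, and $v$, of degree less than $k$, such that
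$$\ell(u\zeta^j)=0,\qquad \ell(v\zeta^j)=\delta_{j,k-1}\qquad(0\le j<k). \tag{4}$$
Their coefficients are smooth on $\mathcal C$, and homogeneous of degrees $0$ and $-m$ respectively.

Let $y$ be the column $(u,-v)^{\mathsf T}$. Split the Laurent series $\zeta^{-k}\Gamma y=y_+-y_-$, where $y_+$ contains the nonnegative powers of $\zeta$ and $y_-$ the negative powers. Let $Y_\pm$ be the matrix with columns $y,y_\pm$. Then $Y_+$ is holomorphic on $U_+$, and $Y_-$ on $U_-\setminus\{\infty\}$. By construction, (4) and homogeneity,
$$Y_+=Y_-(I+\zeta^{-k}\Gamma N),\qquad Y_-=\big(I+O(\zeta^{-1})\big)\begin{pmatrix}\zeta^k&0\\0&\zeta^{-k}\end{pmatrix},\qquad EY_\pm=[S,Y_\pm]. \tag{5}$$
Liouville's theorem gives $\det Y_\pm=1$.

For $\mu\in\{a,b,\bar b,c\}$, put $R^\pm_\mu=(\partial_\mu Y_\pm)Y_\pm^{-1}$. These matrices are traceless and holomorphic on $U_\pm$. By (5),
$$R_\mu^+-R_\mu^-=\zeta^{-k}(\partial_\mu\Gamma)\,Y_+NY_+^{-1},\qquad R^-_\mu=O(\zeta^{-1}). \tag{6}$$

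### Step 2. The Bogomolny equation

For fixed $\zeta$, the commuting vector fields
$$L_1=\partial_b-\zeta\partial_a,\qquad L_2=\partial_c-\zeta\partial_{\bar b}$$
span the common kernel of $d\alpha$ and $d\beta$. In particular they annihilate $\Gamma$. By (6), the two functions $(L_iY_\pm)Y_\pm^{-1}$ patch to a bounded entire function of $\zeta$, which is constant. Call this constant $-A_i$.

Set $\mathcal A=A_1\,db+A_2\,dc$, an $\mathfrak{sl}_2(\mathbb C)$-valued 1-form on $\mathcal C$, and let $\nabla=d+\mathcal A$. Then
$$\nabla_{L_1}Y_\pm=\nabla_{L_2}Y_\pm=0. \tag{7}$$
So the curvature $\mathcal F$ of $\mathcal A$ satisfies $\mathcal F(L_1,L_2)=0$ identically in $\zeta$. That is,
$$\mathcal F_{bc}=\mathcal F_{a\bar b}=\mathcal F_{ac}+\mathcal F_{b\bar b}=0 .$$
In the frame $e_0=\partial_t$, $e_j=\partial_{x_j}$, these equations read $\mathcal F(e_0,e_1)=i\mathcal F(e_2,e_3)$ and its cyclic permutations in $1,2,3$. They say that $\mathcal F$ is an eigenform of the Minkowski Hodge star, so they hold in every oriented Lorentz frame. Taking $e_0=E$ along $\mathbb H^3$, we obtain
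$$\iota_E\mathcal F=i*F_A,\qquad\text{where }A=\mathcal A|_{\mathbb H^3}.$$

The last identity in (5) gives the Lie derivative $\mathcal L_E\mathcal A=[S,\mathcal A]$. By Cartan's formula this means $\iota_E\mathcal F=-d_{\mathcal A}\varphi$, where
$$\varphi=S+\mathcal A(E).$$
Therefore $\Phi=i\varphi$ satisfies $d_A\Phi=*F_A$ on $\mathbb H^3$. For now the pair $(A,\Phi)$ is $\mathfrak{sl}_2(\mathbb C)$-valued.

### Step 3. The length of the Higgs field

Consider the Christoffel–Darboux kernel
$$K(\zeta,\tau)=\frac{u(\zeta)v(\tau)-v(\zeta)u(\tau)}{\zeta-\tau}=v(\zeta)\frac{u(\zeta)-u(\tau)}{\zeta-\tau}-u(\zeta)\frac{v(\zeta)-v(\tau)}{\zeta-\tau}.$$
It is a polynomial of degree less than $k$ in each variable. Apply $\ell$ in $\zeta$ and use (4). The first expression gives $\ell\big((f-f(\tau))K\big)=0$ for $\deg f<k$. The second gives $\ell(K)=1$. Hence $\ell(fK)=f(\tau)$, which says that the coefficient matrix of $K$ is $B^{-1}$.

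Writing $'$ for $\partial_\zeta$, Jacobi's formula now gives
$$\partial_\mu\log D=\oint\zeta^{-k}(\partial_\mu\Gamma)K(\zeta,\zeta),\qquad K(\zeta,\zeta)=u'v-v'u=\operatorname{tr}(NY_+^{-1}Y_+').$$
Differentiating $L_2Y_+=-A_2Y_+$ in $\zeta$ shows that $L_2(Y_+^{-1}Y_+')=Y_+^{-1}\partial_{\bar b}Y_+$. Also $\partial_a\Gamma=\Gamma_\alpha$, $\partial_b\Gamma=\zeta\Gamma_\alpha$ and $L_2\Gamma_\alpha=0$. Using (6) and then Cauchy's theorem,
$$\Box\log D=\oint\zeta^{-k}\Gamma_\alpha\,L_2K(\zeta,\zeta)=\oint\operatorname{tr}\big((R_a^+-R_a^-)R^+_{\bar b}\big)=-\oint\operatorname{tr}(R_a^-R_{\bar b}^+). \tag{8}$$

Next apply $E=\alpha\partial_a+\zeta\beta\,\partial_{\bar b}+bL_1+cL_2$ to $Y_+$. By (5) and (7),
$$\varphi=Y_+SY_+^{-1}+\alpha R_a^++\zeta\beta R_{\bar b}^+ .$$
By (6), therefore,
$$\varphi-\alpha R_a^--\zeta\beta R^+_{\bar b}=Y_+\big(S+\alpha\zeta^{-k}\Gamma_\alpha N\big)Y_+^{-1}.$$
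The right side has eigenvalues $\pm m/2$. Take the trace of the square and divide by $\alpha\zeta\beta$:
$$\frac{m^2/2-\operatorname{tr}\varphi^2}{\alpha\zeta\beta}=2\operatorname{tr}(R_a^-R_{\bar b}^+)-\frac{\operatorname{tr}\big(R_a^-(2\varphi-\alpha R_a^-)\big)}{\zeta\beta}-\frac{\operatorname{tr}\big(R_{\bar b}^+(2\varphi-\zeta\beta R_{\bar b}^+)\big)}{\alpha}.$$
The second term on the right is holomorphic on $U_-$ and is $O(\zeta^{-2})$. The third is holomorphic on $U_+$. Both integrate to zero. The residue at $\zeta=-\bar b/c$ gives $\oint(\alpha\zeta\beta)^{-1}=\rho^{-2}$. Combining this with (8) and (2), we find on $\mathbb H^3$ that
$$-2\operatorname{tr}\Phi^2=2\operatorname{tr}\varphi^2=m^2+4\Box\log D=m(m+2k)-\Delta\log D. \tag{9}$$

### Step 4. A unitary gauge

Put $w=\alpha/\beta$ and
$$\Psi_+=Y_+\begin{pmatrix}0&-\alpha^m\\1&\alpha^{-k}\zeta^kP\end{pmatrix},\qquad \Psi_-=Y_-\begin{pmatrix}\zeta^{-k}\beta^m&0\\0&\zeta^k\end{pmatrix}.$$
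Since $\zeta^kP$ is a polynomial in $\zeta$, and by (5), these are holomorphic on $U_+$ and $U_-$ respectively. Their determinants are $\alpha^m$ and $\beta^m$. They still satisfy (7), and (5) gives
$$\nabla_E\Psi_-=(\varphi+\tfrac m2)\Psi_- .$$
The identity $\Gamma P=\alpha^p+\varepsilon\beta^p$ yields
$$\Psi_-^{-1}\Psi_+=\begin{pmatrix}(w^p+\varepsilon)/P(w,1)&(-\zeta/w)^k\\ \zeta^{-k}&P(1,1/w)\end{pmatrix}. \tag{10}$$

At each point of $\mathcal C$, define the anti-Möbius map
$$\zeta\mapsto\hat\zeta=-\bar w/\bar\zeta=-\frac{a+\bar b\bar\zeta}{b+c\bar\zeta}.$$
Geometrically, it reverses geodesics. Substitution gives
$$\alpha(\hat\zeta)=\rho^2/\,\overline{\beta(\zeta)},\qquad \beta(\hat\zeta)=\rho^2/\,\overline{\alpha(\zeta)},\qquad w(\hat\zeta)=\overline{w(\zeta)}. \tag{11}$$
So the map is an involution. It preserves the circle $|\zeta|^2=a/c$, on which $|w|=a/c$. It exchanges the two sides of that circle, since it sends $0$ to $-a/b$.

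Write $f^\star(\zeta)=f(\hat\zeta)^\dagger$, where $\dagger$ is the conjugate transpose. Then $w^\star=w$ and $\zeta^\star=-w/\zeta$, so the matrix (10) is fixed by $\star$. Equivalently,
$$\Psi_+\Psi_-^\star=\Psi_-\Psi_+^\star$$
on the circle. The left side is holomorphic inside the circle, and the right side outside it, including at $\infty$. By Liouville's theorem both equal a matrix $H$ independent of $\zeta$. This matrix is smooth on $\mathcal C$. It is Hermitian, because $\star$ exchanges the two sides, and (11) gives $\det H=\rho^{2m}$.

We show that $H$ is compatible with $A$ and $\Phi$. Fix a point of $\mathcal C$ and a value $\zeta\ne0,-\bar b/c$ inside the circle. The real vector
$$n=L_2-\bar\zeta L_1=|\zeta|^2\partial_a-\bar\zeta\partial_b-\zeta\partial_{\bar b}+\partial_c$$
annihilates $\alpha(\zeta)$, $\beta(\zeta)$ and hence $\hat\zeta$. Also $\nabla_n\Psi_+(\zeta)=0$. Put
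$$\lambda=n(\log\rho^2)=\rho^{-2}\big(a+2\operatorname{Re}(b\zeta)+c|\zeta|^2\big)>0 .$$
By (11), $n-\lambda E$ annihilates $\alpha(\hat\zeta)$ and $\beta(\hat\zeta)$. It is therefore a combination of $L_1$ and $L_2$ at the parameter $\hat\zeta$, so
$$\nabla_n\Psi_-(\hat\zeta)=\lambda(\varphi+\tfrac m2)\Psi_-(\hat\zeta).$$
Differentiating $H=\Psi_+(\zeta)\Psi_-(\hat\zeta)^\dagger$ along $n$ gives
$$(dH+\mathcal AH+H\mathcal A^\dagger)(n)=H(\varphi^\dagger+\tfrac m2)\,(d\log\rho^2)(n). \tag{12}$$
The left side is Hermitian and $\lambda>0$, so $H\varphi^\dagger=\varphi H$. As $\zeta$ varies, the vectors $n$ span $\mathbb R^4$, so (12) holds for every real vector. On $\mathbb H^3$, where $\rho$ is constant, it becomes
$$dH+AH+HA^\dagger=0 .$$

On $\mathbb H^3$ the $2\times2$ Hermitian matrix $H$ has determinant $1$. So one of $\pm H$ is positive definite everywhere. Let $g$ be its positive square root, which is smooth and has determinant $1$. The two identities just proved say exactly that
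$$g^{-1}Ag+g^{-1}dg\qquad\text{and}\qquad g^{-1}\Phi g$$
are skew-Hermitian. They are also traceless. The Bogomolny equation and (9) are gauge invariant, so this pair is a monopole satisfying (1). This proves Proposition 2. ∎

## 4. The determinant never vanishes

Fix $M>0$. Take $\delta,r_0$ from Lemma 1(ii), and let $\Omega$ be the closed ball $\{r\le r_0\}$. For $m\le M$, we have $D>0$ outside $\Omega$.

Suppose $D$ vanishes somewhere on $\Omega\times[0,M]$. By compactness there is a least value $m_0$ of $m$ at which it does. Since $D\equiv1$ at $m=0$, we have $m_0>0$, and $D>0$ on $\mathbb H^3$ for every $m<m_0$.

For those $m$, Proposition 2 applies, and $|\Phi|^2\ge0$ gives
$$\Delta\log D\le m(m+2k)\le 2C,\qquad C=\tfrac12M(M+2k).$$
Since $\Delta\log t=2+\operatorname{sech}^2r\ge2$, the function $\log(D/t^C)$ is superharmonic. Its minimum over $\Omega$ is attained on $\partial\Omega$. Thus
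$$D\ge\delta(\cosh r_0)^{-C}\qquad\text{on }\Omega,\text{ for all }m<m_0 .$$
Letting $m\uparrow m_0$ gives a contradiction.

As $M$ was arbitrary, $D>0$ on $\mathbb H^3$ for every $m\ge0$. Proposition 2 now gives a monopole satisfying (1) for every $m$.

## 5. Mass and charge

Let $m>0$. By (9) and Lemma 1(iii),
$$f:=m^2-|\Phi|^2=\Delta\log D-2km=-4\Box\log D=O(e^{-2r}).$$
So the mass is $m$.

For the charge, we compute the integral of $f$ over the ball $B_r$ in two ways. First use the divergence theorem, Lemma 1(iii) and $\operatorname{vol}B_r=2\pi(\sinh r\cosh r-r)$:
$$\int_{B_r}f=4\pi km\sinh^2r+O(1)-4\pi km(\sinh r\cosh r-r)=4\pi km\,r+O(1). \tag{13}$$

Second, the Bogomolny equation and the Bianchi identity give $d_A{*}d_A\Phi=0$, and hence $\Delta|\Phi|^2=2|d_A\Phi|^2$. Let $\bar f(r)$ be the mean of $f$ over $\partial B_r$. Then
$$\mathcal E(r):=\int_{B_r}|d_A\Phi|^2=-2\pi\sinh^2r\;\bar f'(r).$$
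The function $\mathcal E$ increases to a limit $\mathcal E_\infty\in[0,\infty]$. Since $\bar f\to0$ and $2\sinh^2r\int_r^\infty\sinh^{-2}s\,ds\to1$,
$$\int_{\partial B_r}f=4\pi\sinh^2r\,\bar f(r)=2\sinh^2r\int_r^\infty\frac{\mathcal E(s)}{\sinh^2s}\,ds\ \longrightarrow\ \mathcal E_\infty .$$
Hence $r^{-1}\int_{B_r}f\to\mathcal E_\infty$. Comparison with (13) gives
$$\int_{\mathbb H^3}\langle F_A\wedge d_A\Phi\rangle=\int_{\mathbb H^3}|d_A\Phi|^2=\mathcal E_\infty=4\pi km .$$
The monopole has finite energy and charge $k$. This proves Theorem A, and with it the Theorem. ∎

## References

[A] M. F. Atiyah, *Magnetic monopoles in hyperbolic spaces*, in Vector Bundles on Algebraic Varieties (Bombay, 1984), Oxford Univ. Press, 1987, 1–33.

[AW] M. F. Atiyah and R. S. Ward, *Instantons and algebraic geometry*, Comm. Math. Phys. 55 (1977), 117–124.

[C] A. Chakrabarti, *Construction of hyperbolic monopoles*, J. Math. Phys. 27 (1986).

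[CFYG] E. Corrigan, D. B. Fairlie, R. G. Yates and P. Goddard, *The construction of self-dual solutions to SU(2) gauge theory*, Comm. Math. Phys. 58 (1978), 223–240.

[FIK] A. S. Fokas, A. R. Its and A. V. Kitaev, *The isomonodromy approach to matrix models in 2D quantum gravity*, Comm. Math. Phys. 147 (1992), 395–430.

[H] N. J. Hitchin, *On the construction of monopoles*, Comm. Math. Phys. 89 (1983), 145–190.

[JN] S. Jarvis and P. Norbury, *Compactification of hyperbolic monopoles*, Nonlinearity 10 (1997).

[MNS] M. K. Murray, P. Norbury and M. A. Singer, *Hyperbolic monopoles and holomorphic spheres*, arXiv:math/0111202.

[MS] M. K. Murray and M. A. Singer, *Spectral curves of non-integral hyperbolic monopoles*, Nonlinearity 9 (1996), 973–997.

[Na] C. Nash, *Geometry of hyperbolic monopoles*, J. Math. Phys. 27 (1986).

[No] P. Norbury, *Asymptotic values of hyperbolic monopoles*, arXiv:math/9911146.

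[NR] P. Norbury and N. M. Romão, *Spectral curves and the mass of hyperbolic monopoles*, arXiv:math-ph/0512083.

[P] M. K. Prasad, *Yang–Mills–Higgs monopole solutions of arbitrary topological charge*, Comm. Math. Phys. 80 (1981), 137–149.

[SS] L. M. Sibner and R. J. Sibner, *Hyperbolic multi-monopoles with arbitrary mass*, arXiv:1210.0856.

[W] R. S. Ward, *A Yang–Mills–Higgs monopole of charge 2*, Comm. Math. Phys. 79 (1981), 317–325.
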